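\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\op}[1]{\Vert #1 \Vert}
\newcommand{\uA}{\underline{A}}
\newcommand{\uF}{\underline{F}}
\newcommand{\uD}{\underline{D}}
\newcommand{\RR}{\mathbb{R}^n}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tP}{\widetilde{P}}

\begin{document}

\title[Yang--Mills by unitary renormalization]
{Global Regularity for the High Dimensional Yang--Mills Equations
by Unitary Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krieger and Sterbenz that the
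Yang--Mills equations on Minkowski space of dimension $(6+1)$ and higher
have global regular solutions for data which are small in the critical
gauge covariant Sobolev space. The microlocal parametrix of earlier
proofs is replaced by an ordered product of unitary operators on $L^2$,
one for each dyadic frequency of the connection. The covariant
Strichartz estimate then follows from one bilinear multiplier lemma and
the decay of free waves.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Yang--Mills equations in $n\geq 6$ space
dimensions, for data which are small in the scale invariant Sobolev
norm. Krieger and Sterbenz \cite{KS} proved that such data have global
regular solutions. Their work followed that of Tao \cite{Tao} on wave
maps and of Rodnianski and Tao \cite{RT} on the Maxwell--Klein--Gordon
system. Our purpose is to give a much shorter proof.

The difficulty lies in one term. In the Coulomb gauge, the unit
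frequency part $u$ of the potential solves, up to harmless errors,
\[
 \Box u+2B\cdot\nabla u=0,\qquad B=\sum_{\mu\ll1}B_\mu ,
\]
where $B_\mu$ is the part of the connection at frequency $\mu$. Each
$B_\mu$ is a small perturbation, but their sizes are only square
summable. When the sizes are summable one can iterate, as Sterbenz
\cite{St} showed. In \cite{RT} the term $B\cdot\nabla u$ is removed by a
parametrix with a rough, direction dependent phase. In \cite{KS} the
phase is group valued, and comes from a nonlinear Hodge system for each
direction. Krieger and Tataru \cite{KT}, building on \cite{KST}, reached
$n=4$. They also simplified the group valued symbol, by constructing it
one frequency at a time as is done for wave maps. Oh and Tataru
\cite{OT1,OT2} developed the theory in the caloric gauge, with results
for $n\geq4$. To our knowledge, every existing proof exponentiates a
symbol and then quantizes it. Much of the work goes into showing that the
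resulting rough operator is bounded, is almost unitary, and disperses.

We quantize first and exponentiate afterwards. To each $B_\mu$ we
associate a skew-adjoint operator $\Psi_\mu(t)$, linear in $B_\mu$, which
removes $B_\mu$ from the half-wave equation to first order. We then set
\[
 U=e^{\Psi_{\mu_0}}\,e^{\Psi_{\mu_0/2}}\,e^{\Psi_{\mu_0/4}}\cdots ,
\]
with the highest frequency on the left. This operator is exactly unitary,
and the conjugation error can be estimated in operator norm. To prove
decay over a time $\tau\geq 2$, we split the product. The factors with
$\mu<\tau^{-3}$ almost commute with the free flow, and cancel in the
$TT^*$ argument. There are only $O(\log\tau)$ other factors, each of norm
$1+O(\cE)$ on $L^p$, where $\cE$ is the size of $B$. They cost
$\tau^{O(\cE)}$, and a non-sharp Strichartz estimate can afford this loss.

As a result we need no symbol bounds for group elements, no oscillatory
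integrals with rough amplitudes, and no decomposable, angular square-sum
or $X^{s,b}$ spaces. Apart from textbook analysis, the only result we
quote is Uhlenbeck's theorem on Coulomb gauges \cite{U}.

Several ingredients are borrowed. The ordered product over frequencies,
the reason its errors are summable, and frequency envelopes come from
\cite{Tao}; the closest construction for Yang--Mills is that of
\cite{KT}. The generator $\Psi_\mu$ is a normal form correction in the
sense of Shatah \cite{Sh}, and is a symmetrized version of the phase of
\cite{RT}. We follow \cite{RT} in using the wave equation for $B$, and in
gaining an angle from the Coulomb condition. Conjugation by exponentials
of skew-adjoint operators is standard in normal form theory; see
\cite{BGMR}, and \cite{Said} for a use at low regularity. Working with
the equation for the potential is suggested in a footnote of \cite{KS}
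and is done in \cite{KT}. What we believe to be new is the combination of
an operator product with a dispersive estimate that loses a small power.\\

We now describe the problem. Let $G$ be a compact semi-simple matrix
group, and fix an invariant inner product on its Lie algebra
$\mathfrak g$. Minkowski space has signature $(-,+,\ldots,+)$. A
connection and its curvature are given by
\[
 D_\alpha=\partial_\alpha+[A_\alpha,\,\cdot\,],\qquad
 F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha
 +[A_\alpha,A_\beta],
\]
and the Yang--Mills equations are
\begin{equation}\label{YM}
 D^\alpha F_{\alpha\beta}=0 .
\end{equation}
Write $\uA,\uD,\uF$ for the spatial parts of $A,D,F$, and put
$E_j=F_{0j}$. A smooth data set $(\uF,\uD,E)$ on $\RR$ is
\emph{admissible} if $D^jE_j=0$.

The equations are invariant under $A\mapsto\lambda A(\lambda t,\lambda x)$.
Among the gauge covariant norms
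$\lp{\phi}{\dot H^k_A}=\lp{\uD^k\phi}{L^2(\RR)}$ of the curvature, this
scaling preserves the one of order
\[
 s_c=\frac{n-4}{2}.
\]
As in \cite{KS}, fields in the homogeneous space $\dot H^{s_c}_A$ are
understood to vanish at infinity, so that the Sobolev embeddings hold.
That is, $\uD^j\phi\in L^{n/(j+2)}$ for $0\leq j\leq s_c$.

\begin{thm}[Global regularity for small critical data]\label{main}
Let $n\geq6$ be even. There are constants $\varepsilon_0>0$ and $C_k$
with the following property. Suppose that an admissible data set satisfies
\[
 M_k:=\lp{(\uF(0),E(0))}{\dot H^k_A}<\infty
 \quad\text{for all integers }k\geq s_c,\qquad M_{s_c}\leq\varepsilon_0 .
\]
Then \eqref{YM} has a global smooth solution with these data, unique up
to gauge transformations. Its curvature is bounded, and
\begin{equation}\label{main_bound}
 \sup_{t\in\mathbb R}\ \lp{F(t)}{\dot H^k_A}\leq C_kM_k
 \qquad\text{for all integers } k\geq s_c .
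\end{equation}
\end{thm}

\begin{rem}
The constant $C_k$ depends only on $k$, $n$ and $G$. Thus
\eqref{main_bound} contains the bounds of \cite[Theorem 1.1]{KS}, whose
constants may also depend on $M_{s_c},\ldots,M_{k-1}$. The Coulomb gauge
version, Theorem \ref{coulomb_thm}, is proved for every $n\geq6$, even or
odd.
\end{rem}

\section{Notation and Conventions}

We write $\nabla$ for the spatial gradient, $\partial$ for the space-time
gradient, $\Box=-\partial_t^2+\Delta$ and $\Lambda=\sqrt{-\Delta}$. The
Leray projection onto divergence free fields is $\cP$. Mixed norms
$L^qL^r=L^q_tL^r_x$ are taken over $[0,T]\times\RR$, and no implicit
constant depends on $T$. The operator norm on $L^2$ is $\op{\cdot}$. We
use small constants
\[
 0<\varepsilon_0\ll\varepsilon_1\ll\varepsilon_2\ll\cE\ll1 ,
\]
which depend only on $n$ and $G$. We also fix three Lebesgue exponents by
\[
 \frac np=\frac n2-\frac54,\qquad \frac n{p_*}=\frac54,\qquad
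 \frac n{p_1}=\frac n2-\frac78 .
\]
For $n\geq6$ they satisfy
\begin{equation}\label{exponents}
 2<p_1<p<p_*<n-1,\qquad \frac1p+\frac1{p_*}=\frac12,\qquad
 (n-1)\Big(\frac12-\frac1p\Big)\geq\frac{25}{24}.
\end{equation}

\section{Preliminaries from gauge theory}

Kato's inequality $\big|\nabla|\phi|\big|\leq|\uD\phi|$ turns the first
order Sobolev inequalities into covariant ones. Thus, for $n$ even,
\begin{equation}\label{sob1}
 \lp{\uD^j\phi}{L^{n/(j+2)}}\lesssim\lp{\phi}{\dot H^{s_c}_A},
 \qquad 0\leq j\leq s_c .
\end{equation}
Likewise, if $1<r_0,r_1\leq r<\infty$ and
$\frac1{r_1}-\frac1r\leq\frac1n$, then
\begin{equation}\label{sob2}
 \lp{\phi}{L^r}\lesssim\lp{\phi}{L^{r_0}}+\lp{\uD\phi}{L^{r_1}} .
\end{equation}

\begin{lem}[Uhlenbeck's theorem on $\RR$]\label{uhl}
Let $d+a$, with $a\in W^{1,n/2}_{loc}$, be a connection on $\RR$ whose
curvature $\uF$ is sufficiently small in $L^{n/2}$. Then there is a $G$
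valued function $g\in W^{2,n/2}_{loc}$ such that
$\uA=gag^{-1}-(dg)g^{-1}$ satisfies
\[
 \partial^jA_j=0,\qquad
 \lp{\uA}{L^n}+\lp{\nabla\uA}{L^{n/2}}\lesssim\lp{\uF}{L^{n/2}} .
\]
\end{lem}

\begin{proof}
With a ball in place of $\RR$, this is \cite[Theorem 1.3]{U}. By scaling,
the constants do not depend on the radius. The equation $dg=ga-\uA g$ and
the compactness of $G$ bound these gauge transformations in
$W^{2,n/2}_{loc}$. Let the radius tend to infinity, and pass to a
subsequence which converges weakly and almost everywhere.
\end{proof}

The uniqueness in Theorem \ref{main} is classical. Solving
$\partial_tg=gA_0$ with $g(0)=I$ puts a smooth solution in the gauge
$A_0=0$ without changing its data. In that gauge
\[
 \partial_tA_j=E_j,\qquad\partial_tE_j=D^iF_{ij},\qquad
 \partial_tF_{ij}=D_iE_j-D_jE_i .
\]
This is a semilinear symmetric hyperbolic system. Energy estimates on
backward light cones show that its smooth solutions are determined by
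their data.

\section{Preliminaries from harmonic analysis}

The letters $\lambda,\mu,\nu,\sigma,\theta$ denote dyadic numbers. Let
$\varphi$ be a real radial bump function which equals $1$ for
$|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Put
$\chi(\xi)=\varphi(\xi)-\varphi(2\xi)$. The multipliers $P_{\leq\lambda}$
and $P_\lambda$ have symbols $\varphi(\xi/\lambda)$ and
$\chi(\xi/\lambda)$. The symbol of
$\tP_\lambda=\sum_{\lambda/4\leq\nu\leq4\lambda}P_\nu$ equals $1$ for
$\lambda/4\leq|\xi|\leq4\lambda$.

For functions of frequency $\sim\lambda$ we use two norms:
\begin{align*}
 \lp{\phi}{S_\lambda}&=\lambda^{\frac n2}\lp{\phi}{L^\infty L^2}
   +\lambda^{\frac12+\frac np}\lp{\phi}{L^2L^p},\\
 \lp{\phi}{Y_\lambda}&=\lambda^{\frac n2}\lp{\phi}{L^\infty L^2}
   +\lambda^{1+\frac n{p_1}}\lp{\phi}{L^1L^{p_1}} .
\end{align*}
Bernstein's inequality and
$\lp{\phi}{L^2L^p}^2\leq\lp{\phi}{L^\infty L^p}\lp{\phi}{L^1L^p}$ give
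\begin{equation}\label{SY}
 \lp{\phi}{S_\lambda}+\lambda\lp{\phi}{L^1L^\infty}
 \lesssim\lp{\phi}{Y_\lambda}.
\end{equation}

Let $M$ be convolution with a kernel $K$ whose values commute with those
of a function $b$. Writing $b(x-y)-b(x)$ as an integral of $\nabla b$
gives the usual commutator estimate
\begin{equation}\label{comm}
 \lp{[M,b]f}{L^2}\lesssim
 \big\Vert\,|y|K\big\Vert_{L^1}\lp{\nabla b}{L^{p_*}}\lp{f}{L^p}.
\end{equation}

Unit frequency free waves decay from $L^1$ to $L^\infty$ like
$\langle\tau\rangle^{-(n-1)/2}$, where $\langle\tau\rangle=2+|\tau|$; see
\cite[Chapter 8]{BCD}. By interpolation and \eqref{exponents},
\begin{equation}\label{free}
 \lp{\tP_1e^{i\tau\Lambda}\tP_1}{L^{p'}\to L^p}
 \lesssim\langle\tau\rangle^{-25/24}.
\end{equation}

Finally, put $\dot H^{[s_0,s]}=\dot H^{s_0}\cap\dot H^s$. The local
theory uses two standard consequences of the paraproduct decomposition
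\cite[Chapter 2]{BCD}. If $s_0\in\{s_c,s_c+1\}$, $N\geq n$ and
$s_0\leq s\leq N+1$, then
\begin{align}
 \lp{fg}{\dot H^{s_0-1}}&\lesssim
   \lp{f}{\dot H^{s_c+1}}\lp{g}{\dot H^{s_0}},\label{prod1}\\
 \lp{fg}{\dot H^{[s_0,s]}}&\lesssim_{N,s}
   \lp{f}{\dot H^{[s_c+1,N+1]}}\lp{g}{\dot H^{[s_0,s]}}.\label{prod2}
\end{align}

\section{The Coulomb gauge; Reduction to the main a-priori estimate}

In this section we pass to the Coulomb gauge, solve the equations locally
in time, and reduce Theorem \ref{main} to an inequality between dyadic
norms. Let $\cH^N$ be the space of pairs
\[
 (\uA,E)\in\dot H^{[s_c+1,N+1]}\times\dot H^{[s_c,N]},
 \qquad \partial^jA_j=0,
\]
and let $\cH^\infty=\bigcap_N\cH^N$.

\subsection{The initial frame and the comparison of norms}

\begin{lem}[Covariant and ordinary Sobolev norms]\label{comp}
Let $n$ be even, and let $k\geq s_c$ range over the integers.
\begin{enumerate}
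\item[(a)] After a smooth gauge transformation, the data of Theorem
\ref{main} lie in $\cH^\infty$ and satisfy
$\lp{(\nabla\uA,E)}{\dot H^k}\lesssim_kM_k$.
\item[(b)] If $(\uA,E)\in\cH^\infty$ and
$\lp{(\nabla\uA,E)}{\dot H^{s_c}}\leq1$, then
$\lp{(\uF,E)}{\dot H^k_A}\lesssim_k\lp{(\nabla\uA,E)}{\dot H^k}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) we use the gauge of Lemma \ref{uhl}, which applies by
\eqref{sob1}. Fix $k$, put $r=2k+4\geq n$, and define
\begin{align*}
 \alpha_j&=\lp{(\nabla^j\uA,\nabla^{j-1}E)}{L^{r/(j+1)}},
   &&0\leq j\leq k+1,\\
 \beta_j&=\lp{\uD^j(\uF,E)}{L^{r/(j+2)}},&&0\leq j\leq k,
\end{align*}
with $E$ omitted from $\alpha_0$. We must compare $\alpha_{k+1}$ with
$\beta_k$.

Give $\nabla^l\uA$ and $\nabla^{l-1}E$ the weight $l+1$. Then
$\uD^j(\uF,E)-\nabla^j(d\uA,E)$ is a sum of products of total weight
$j+2$, each with at least two factors. Since $\uA\in L^n$ is divergence
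free, $\nabla^{j+1}\uA$ is obtained from $\nabla^jd\uA$ by Riesz
transforms. H\"older's inequality therefore gives
\begin{equation}\label{ab}
 \beta_j\lesssim\alpha_{j+1}+\pi_j(\alpha_0,\ldots,\alpha_j),\qquad
 \alpha_{j+1}\lesssim\beta_j+\pi_j(\alpha_0,\ldots,\alpha_j),
\end{equation}
where $\pi_j$ is a polynomial without constant or linear terms. In
particular, each left side is finite when the right side is.

Let $k=s_c$, so that $r=n$. In (a) we have
$\alpha_0,\beta_j\lesssim M_{s_c}$ by Lemma \ref{uhl} and \eqref{sob1}.
In (b) we have $\alpha_j\lesssim\alpha_{k+1}$ by Sobolev embedding. Both
claims follow from \eqref{ab}, the first by induction on $j$.

Let $k>s_c$. The hypotheses are scale invariant, and both sides of each
claim scale by the same positive power. So it suffices to bound the left
side by a constant when the right side is at most $1$. In (b),
interpolation bounds the intermediate $\dot H^l$ norms. Downward
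induction on $j$, using \eqref{sob2} for the flat connection, gives
$\alpha_j\lesssim1$. Now apply \eqref{ab}.

In (a), integration by parts gives $M_l^2\lesssim M_{l-1}M_{l+1}$ for
$l>s_c$. Hence $M_l\lesssim1$ for $s_c\leq l\leq k$. Downward induction
with \eqref{sob1} and \eqref{sob2} gives $\beta_j\lesssim1$. Starting
from $M_{s_c+1}$, it also gives $\lp{\uF}{L^n}\lesssim1$. By \eqref{ab}
it remains to bound $\alpha_0$. The Coulomb condition implies
\[
 A_j+\Delta^{-1}\partial^i[A_i,A_j]=\Delta^{-1}\partial^iF_{ij}.
\]
By fractional integration the right side is bounded in $L^n\cap L^{2n}$,
and the operator $\Delta^{-1}\partial^i[A_i,\,\cdot\,]$ has norm
$O(\varepsilon_0)$ on both $L^n$ and $L^{2n}$. Its Neumann series gives
$\lp{\uA}{L^{2n}}\lesssim1$. Then
$\lp{\nabla\uA}{L^n}\lesssim\lp{\uF}{L^n}+\lp{\uA}{L^{2n}}^2\lesssim1$,
and \eqref{sob2} gives $\alpha_0\lesssim1$.

Thus $\uA$ is smooth, and so is $g$, because $dg=ga-\uA g$.
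\end{proof}

By Lemma \ref{comp} and Sobolev embedding, Theorem \ref{main} follows
from the next result.

\begin{thm}[Global solutions in the Coulomb gauge]\label{coulomb_thm}
Let $n\geq6$. Let $(\uA,E)(0)\in\cH^\infty$ be admissible, with
$\lp{(\nabla\uA,E)(0)}{\dot H^{s_c}}\leq\varepsilon_1$. Then \eqref{YM}
has a global smooth solution with these data and with $\partial^jA_j=0$.
For every real $s\geq s_c$,
\[
 \sup_{t\in\mathbb R}\ \lp{(\nabla\uA,E)(t)}{\dot H^s}
 \lesssim_s\lp{(\nabla\uA,E)(0)}{\dot H^s}.
\]
\end{thm}

\subsection{Local existence}

\begin{prop}[Local solutions in the Coulomb gauge]\label{local}
Let $N\geq n+2$. The data of Theorem \ref{coulomb_thm} have a local
solution of \eqref{YM} with $(\uA,E)\in C_t\cH^N$. It can be continued as
long as its $\cH^N$ norm stays bounded and
$\lp{\uA}{\dot H^{s_c+1}}\leq\varepsilon_2$. The solutions for different
$N$ agree. Moreover,
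\begin{equation}\label{qual}
 \partial A\in C^1_t\dot H^{[s_c,n]},\qquad
 \lp{\partial A(0)}{\dot H^{s_c}}\lesssim
 \lp{(\nabla\uA,E)(0)}{\dot H^{s_c}},
\end{equation}
where $A=(A_0,\uA)$ is the full potential.
\end{prop}

\begin{proof}
We work in the open subset of $\cH^N$ where
$\lp{\uA}{\dot H^{s_c+1}}<2\varepsilon_2$. Put
$L=1+\Delta^{-1}\partial^j[A_j,\,\cdot\,]$. By \eqref{prod1}, a Neumann
series inverts $L$ on both $\dot H^{s_c}$ and $\dot H^{s_c+1}$. By
\eqref{prod2}, $L-1$ maps $\dot H^{[s_c+1,s]}$ to $\dot H^{s+1}$ for
$s\leq N+1$. Gaining one derivative at a time, we see that $L$ is
invertible on $\dot H^{[s_c+1,N+1]}$ with no further smallness. Thus
\[
 A_0:=-L^{-1}\Delta^{-1}\partial^jE_j\ \in\ \dot H^{[s_c+1,N+1]}
\]
is a smooth function of $(\uA,E)$, Lipschitz on bounded sets. By
construction, $E+\uD A_0$ is divergence free. Consider the system
\begin{equation}\label{system}
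\begin{aligned}
 \partial_t\uA&=\cP E+\cP[\uA,A_0],\\
 \partial_tE_j&=\Delta A_j+\partial^i[A_i,A_j]+[A^i,F_{ij}]-[A_0,E_j].
\end{aligned}
\end{equation}
Its linear part preserves every norm $\lp{(\nabla\uA,E)}{\dot H^s}$. By
\eqref{prod1} and \eqref{prod2}, its nonlinear part is a smooth map into
$\cH^N$, Lipschitz on bounded sets. Picard iteration gives a unique local
solution, and the continuation criterion.

Since $E+\uD A_0$ is divergence free, the first equation says that
$\partial_t\uA=E+\uD A_0$, that is, $E_j=F_{0j}$. The second says that
$D_0E_j=D^iF_{ij}$. Hence
\[
 D_0(D^jE_j)=[E^j,E_j]+D^jD^iF_{ij}=\tfrac12[F^{ji},F_{ij}]=0 .
\]
So the constraint $D^jE_j=0$ persists, and \eqref{YM} holds.

Differentiating \eqref{system} gives $(\uA,E)\in C^2_t\cH^n$, and so
$A\in C^2_t\dot H^{[s_c+1,n+1]}$. To obtain \eqref{qual} it remains to
treat $\partial_tA$ in $\dot H^{s_c}$. By \eqref{system} and
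\eqref{prod1}, we have $\partial_t\uA\in C^1_t\dot H^{s_c}$ and
$\partial_tE\in C^1_t\dot H^{s_c-1}$. At $t=0$ these two norms are
$O(\lp{(\nabla\uA,E)(0)}{\dot H^{s_c}})$. The claim for $\partial_tA_0$
then follows from \eqref{prod1} and
\[
 L\,\partial_tA_0=-\Delta^{-1}\partial^j
 \big(\partial_tE_j+[\partial_tA_j,A_0]\big).\qedhere
\]
\end{proof}

\subsection{The main a-priori estimate}

To a local solution on $[0,T]$ we attach the sequences
\begin{align*}
 a_\lambda&=\lambda^{-2}\lp{P_\lambda\partial A}{S_\lambda},
 &d_\lambda(t)&=\lambda^{s_c}\lp{P_\lambda(\nabla\uA,E)(t)}{L^2},\\
 b_\lambda&=\sum_\mu\min\Big(\frac\mu\lambda,\frac\lambda\mu\Big)^{1/8}a_\mu,
 &e_\lambda&=\sum_{\nu\geq2^{-10}\lambda}
   \Big(\frac\lambda\nu\Big)^{1/8}a_\nu b_\nu .
\end{align*}
Here $b$ is a frequency envelope for $a$, and $e$ will bound the
nonlinear errors. Write $|x|_s=\lp{\lambda^sx_\lambda}{\ell^2}$. Young's
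inequality gives
\begin{equation}\label{young}
 |b|_s\lesssim|a|_s\ \ (0\leq s\leq\tfrac1{16}),\qquad
 |e|_s\lesssim2^{10s}|ab|_s\ \ (s\geq0),\qquad
 \sum_\lambda e_\lambda\lesssim|a|_0^2 .
\end{equation}

\begin{thm}[Main a-priori estimate]\label{apriori}
If a solution from Proposition \ref{local} satisfies
$|a|_0\leq\varepsilon_2$ on $[0,T]$, then
\[
 a_\lambda\lesssim d_\lambda(0)+e_{\lambda/4},\qquad
 \sup_{0\leq t\leq T}d_\lambda(t)\lesssim a_\lambda+e_\lambda .
\]
\end{thm}

\begin{proof}[Proof that Theorem \ref{apriori} implies Theorem
\ref{coulomb_thm}]
By time reversal it suffices to treat $t\geq0$. Write $d=d(0)$.
Bernstein's inequality gives
\[
 a_\lambda\lesssim(1+\lambda T)^{1/2}\lambda^{s_c}
 \big(\lp{P_\lambda\partial A(0)}{L^2}
 +\lp{P_\lambda\partial_t\partial A}{L^1L^2}\big).
\]
So by \eqref{qual}, $|a|_s$ is finite and continuous in $T$ for
$0\leq s\leq1$, and $|a|_0\lesssim|d|_0$ when $T=0$. As long as
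$|a|_0\leq\varepsilon_2$, Theorem \ref{apriori} and \eqref{young} give
\[
 |a|_s\lesssim|d|_s+|a|_0|a|_s,\qquad 0\leq s\leq\tfrac1{16}.
\]
A continuity argument with $s=0$ shows that
$|a|_0\lesssim|d|_0\ll\varepsilon_2$ on the whole interval of existence.
It follows that $|a|_s\lesssim|d|_s$ for $0\leq s\leq\frac1{16}$.

Larger $s$ are reached in steps of $\frac1{16}$, with no further
smallness. If the bound is known for $s-\frac1{16}$, then
\[
 |ab|_s\leq|b|_{\frac1{16}}|a|_{s-\frac1{16}}
 \lesssim_s|d|_{\frac1{16}}|d|_{s-\frac1{16}}\leq|d|_0|d|_s ,
\]
where the last step is H\"older's inequality. Hence
$|a|_s+|e|_s\lesssim_s|d|_s$ for all $s\geq0$, and so
$|d(t)|_s\lesssim_s|d|_s$. This is the asserted bound. By Proposition
\ref{local} the solution is global in every $\cH^N$, and by
\eqref{system} it is smooth.
\end{proof}

\section{Proof of the Main A-priori Estimate}

The proof rests on the following linear theorem, which is established in
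the remaining sections. In it, $u$ takes values in a fixed finite
dimensional complex Hilbert space, and matrices act on that space.

\begin{thm}[Covariant Strichartz estimate at unit frequency]\label{str}
Let $n\geq6$ and $B=\sum_{\mu\leq2^{-10}}B_\mu$. Suppose that each
$B_\mu\in C^2([0,T];L^2)$ is a divergence free vector field with
skew-Hermitian matrix components, and has Fourier support in
$\mu/2\leq|\eta|\leq2\mu$. Put
\[
 c_\mu=\mu^{-2}\lp{\partial B_\mu}{S_\mu},\qquad
 c'_\mu=\mu^{-3}\lp{\Box B_\mu}{Y_\mu},
\]
and suppose that $\lp{c}{\ell^2}+\lp{c'}{\ell^1}\leq\cE$. Then every
$u\in C^2([0,T];L^2)$ with Fourier support in $\frac12\leq|\xi|\leq2$
satisfies
\[
 \lp{\partial u}{S_1}\lesssim\lp{\partial u(0)}{L^2}
 +\lp{\Box u+2B\cdot\nabla u}{L^1L^2}.
\]
\end{thm}

\begin{proof}[Proof that Theorem \ref{str} implies Theorem \ref{apriori}]
In the Coulomb gauge, \eqref{YM} reads
\[
 \Box A_j+\partial_j\partial_tA_0=\cN_j,\qquad
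 \Delta A_0=[A^j,E_j-\partial_jA_0],
\]
where
\[
 \cN_j=-2[A^\alpha,\partial_\alpha A_j]+[A^\alpha,\partial_jA_\alpha]
 +[\partial_tA_0,A_j]-\big[A^\alpha,[A_\alpha,A_j]\big].
\]
In particular $\Box\uA=\cP\cN$ and $\nabla\partial_tA_0=(1-\cP)\cN$. Both
$\cN$ and $\Delta A_0$ are sums of terms of the form $A\,\partial A$ and
$A^3$.

\subsection*{$\bullet$\ \ Product estimates}
Give $A$ weight $1$ and $\partial A$ weight $2$, and let weights add in
products. We use pairs $(q,r)$ with either $q=\infty$, $r\geq2$ or $q=2$,
$r\geq p$. Let $\phi_\nu$ be $P_\nu A$ or $P_\nu\partial A$, and let $w$
be its weight. Bernstein's inequality gives
\[
 \lp{\phi_\nu}{L^qL^r}\lesssim\nu^{w-\frac1q-\frac nr}a_\nu .
\]
Let $\psi_\nu$ be one of $P_{\leq C\nu}A$, $P_{\leq C\nu}\partial A$ or
$P_{\leq C\nu}A\cdot P_{\leq C'\nu}A$, and now let $w$ be the weight of
$\psi_\nu$. Summing over frequencies gives
\begin{equation}\label{low}
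 \lp{\psi_\nu}{L^qL^r}\lesssim\nu^{w-\frac1q-\frac nr}b_\nu
 \qquad\text{if}\quad w-\frac1q-\frac nr\geq\frac18 .
\end{equation}
In the quadratic case, place the factor of lower frequency in
$L^\infty L^\infty$ and use $a_\mu\leq1$.

If the weights of $\phi_\nu$ and $\psi_\nu$ add up to $3$, then
\begin{align}
 \lp{\phi_\nu\psi_\nu}{L^\infty L^{2n/(n+1)}}
 &\lesssim\lp{\phi_\nu}{L^\infty L^2}\lp{\psi_\nu}{L^\infty L^{2n}}
 \lesssim\nu^{\frac52-\frac n2}a_\nu b_\nu,\label{h1}\\
 \lp{\phi_\nu\psi_\nu}{L^1L^{p_1}}
 &\lesssim\lp{\phi_\nu}{L^2L^p}\lp{\psi_\nu}{L^2L^{8n/3}}
 \lesssim\nu^{\frac{23}8-\frac n2}a_\nu b_\nu.\label{h2}
\end{align}
If in addition $\psi_\nu$ has weight $2$, then
\begin{equation}\label{h3}
 \lp{\phi_\nu\psi_\nu}{L^1L^2}
 \lesssim\lp{\phi_\nu}{L^2L^p}\lp{\psi_\nu}{L^2L^{p_*}}
 \lesssim\nu^{-s_c}a_\nu b_\nu .
\end{equation}
Since $n\geq6$, all three exponents of $\nu$ are at most $-\frac18$.

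By singling out the factor of highest frequency, we can write
$P_\lambda(A\,\partial A)$ and $P_\lambda(A^3)$ as finitely many sums
$\sum_{\nu\geq\lambda/16}P_\lambda(\phi_\nu\psi_\nu)$. So \eqref{h1},
\eqref{h2} and Bernstein's inequality bound their $Y_\lambda$ norms by
$O(\lambda^3e_\lambda)$. The equations now give
\begin{equation}\label{structure}
 \lambda^{-3}\lp{P_\lambda\Box\uA}{Y_\lambda}
 +\lambda^{-2}\lp{P_\lambda\partial A_0}{Y_\lambda}\lesssim e_\lambda .
\end{equation}
By \eqref{SY}, this proves the required bound for the contribution of
$A_0$ to $a_\lambda$. Together with \eqref{young}, it also gives
\begin{equation}\label{A0}
 \lp{A_0}{L^1L^\infty}\lesssim\sum_\lambda e_\lambda
 \lesssim\varepsilon_2^2 .
\end{equation}

The same decomposition, with the two factors in $L^\infty L^2$ and
$L^\infty L^\infty$, gives
$\lambda^{s_c}\lp{P_\lambda(A^2)}{L^\infty L^2}\lesssim e_\lambda$. Since
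$E=\partial_t\uA-\nabla A_0-[\uA,A_0]$, we conclude that
\begin{equation}\label{EdtA}
 \lambda^{s_c}\lp{P_\lambda(E-\partial_t\uA)}{L^\infty L^2}
 \lesssim e_\lambda .
\end{equation}
This proves the second estimate of Theorem \ref{apriori}.

\subsection*{$\bullet$\ \ The equation for a dyadic piece of $\uA$}
Fix $\lambda$, and put $u=P_\lambda\uA$ and
$\widetilde A=P_{\leq2^{-10}\lambda}A$. We claim that
\begin{equation}\label{para}
 \lambda^{s_c}\lp{\Box u+2[\widetilde A^j,\partial_ju]}{L^1L^2}
 \lesssim e_{\lambda/4}+\varepsilon_2^2a_\lambda .
\end{equation}
Note that $e_\nu\lesssim e_{\lambda/4}$ for
$\lambda/4\leq\nu\leq4\lambda$. We go through the terms of
$\Box u=P_\lambda\cP\cN$.

The cubic terms are covered by \eqref{h3}. So are the quadratic terms
whose undifferentiated factor is $P_\nu A$ with $\nu>2^{-10}\lambda$,
because the other factor may then be replaced by
$P_{\leq2^{15}\nu}\partial A$. What remains is $P_\lambda\cP$ applied to
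\[
 -2[\widetilde A^\alpha,\partial_\alpha\tP_\lambda\uA]
 +[\widetilde A^\alpha,\nabla\tP_\lambda A_\alpha]
 +[\tP_\lambda\partial_tA_0,\widetilde{\uA}] .
\]

By \eqref{structure} and \eqref{low}, the $L^1L^2$ norm of the third term
is controlled by
\[
 \lp{\tP_\lambda\partial_tA_0}{L^1L^{p_1}}
 \lp{\widetilde A}{L^\infty L^{8n/7}}
 \lesssim\lambda^{\frac{15}8-\frac n2}e_{\lambda/4}\cdot
 \lambda^{\frac18}b_\lambda\lesssim\lambda^{-s_c}e_{\lambda/4}.
\]
Since $\cP$ annihilates gradients, the second term may be replaced by
$-[\nabla\widetilde A^\alpha,\tP_\lambda A_\alpha]$. This is covered by
\eqref{h3}.

In the first term we commute $P_\lambda\cP$ past $\widetilde A^\alpha$.
By \eqref{comm}, the error in $L^1L^2$ is controlled by
\[
 \lambda^{-1}\lp{\nabla\widetilde A}{L^2L^{p_*}}
 \lp{\tP_\lambda\partial A}{L^2L^p}\lesssim\lambda^{-s_c}e_\lambda .
\]
We are left with
$2[\widetilde A_0,\partial_tu]-2[\widetilde A^j,\partial_ju]$. By
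\eqref{A0}, the first of these has $L^1L^2$ norm
$O(\varepsilon_2^2\lambda^{-s_c}a_\lambda)$. This proves \eqref{para}.

\subsection*{$\bullet$\ \ Applying the linear estimate}
Rescale so that $\lambda=1$; this only shifts the sequences $a,b,d,e$.
Take $B_\mu=[P_\mu\uA,\,\cdot\,]$, acting on the complexification of
$\mathfrak g^n$. Its components are skew-Hermitian because the inner
product is invariant. We have $c_\mu\lesssim a_\mu$, and
$c'_\mu\lesssim e_\mu$ by \eqref{structure}. So Theorem \ref{str}
applies. Together with \eqref{structure}, \eqref{EdtA} and \eqref{para},
it gives
\[
 a_\lambda\lesssim d_\lambda(0)+e_{\lambda/4}+\varepsilon_2^2a_\lambda .
\]
The last term is absorbed on the left.
\end{proof}

\section{Reduction to a Half-Wave Equation}

From now on $B$ is as in Theorem \ref{str}. Bernstein's inequality gives
\begin{equation}\label{B}
 \mu^{-1}\lp{B_\mu}{L^\infty L^\infty}
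 +\mu^{-\frac12}\lp{B_\mu}{L^2L^\infty}
 +\mu^{-\frac14}\lp{\partial B_\mu}{L^2L^{p_*}}\lesssim c_\mu .
\end{equation}
In particular, $\lp{B}{L^\infty L^\infty}$, $\lp{B}{L^2L^\infty}$ and
$\lp{\partial B}{L^2L^{p_*}}$ are $O(\cE)$.

Let $\Omega=\{\frac14\leq|\xi|\leq4\}$. Choose a real smooth function
$z$, supported in $\Omega$, with $z(\xi)=|\xi|^{-1/2}$ for
$\frac12\leq|\xi|\leq2$. Let $Z$ be the corresponding multiplier, and put
\[
 W_\mu=-Z(B_\mu\cdot\nabla)Z,\qquad W=\sum_\mu W_\mu .
\]
These operators are self-adjoint, since $B_\mu$ is skew-Hermitian and
divergence free. The norm of $W_\mu(t)$ on any $L^r$ is
$O(\lp{B_\mu(t)}{L^\infty})$.

\begin{prop}[Strichartz estimate for half-waves]\label{half}
If $v\in C^1([0,T];L^2)$ has Fourier support in $\Omega$, then for either
choice of sign
\[
 \lp{v}{S_1}\lesssim\lp{v(0)}{L^2}
 +\lp{\partial_tv\mp i(\Lambda+W)v}{L^1L^2}.
\]
\end{prop}

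\begin{proof}[Proof that Proposition \ref{half} implies Theorem \ref{str}]
Put $H=\Lambda+W$ and $u_\pm=\partial_tu\pm iHu$. Since
$\Lambda Z^2u=u$, we have
\[
 (\Lambda W+W\Lambda)u=-2B\cdot\nabla u
 -[\Lambda Z,B]\cdot\nabla Zu-[Z,B]\cdot\nabla Z\Lambda u .
\]
Therefore
\begin{multline*}
 (\partial_t\mp iH)u_\pm=-(\Box u+2B\cdot\nabla u)+W^2u\pm i(\partial_tW)u\\
 -[\Lambda Z,B]\cdot\nabla Zu-[Z,B]\cdot\nabla Z\Lambda u .
\end{multline*}
By \eqref{comm} and \eqref{B}, the last four terms are controlled in
$L^1L^2$ by
\[
 \lp{B}{L^2L^\infty}^2\lp{u}{L^\infty L^2}
 +\lp{\partial B}{L^2L^{p_*}}\lp{u}{L^2L^p}\lesssim\cE\lp{u}{S_1}.
\]
We recover $u$ from $2\partial_tu=u_++u_-$ and
$2i\Lambda u=u_+-u_--2iWu$. Proposition \ref{half} then gives
\[
 \lp{\partial u}{S_1}\lesssim\lp{\partial u(0)}{L^2}
 +\lp{\Box u+2B\cdot\nabla u}{L^1L^2}+\cE\lp{u}{S_1}.
\]
As $u$ has unit frequency, the last term is finite and can be absorbed.
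\end{proof}

Because $H$ is self-adjoint, the $L^2$ norms of $v$ at any two times
differ by at most $\lp{(\partial_t\mp iH)v}{L^1L^2}$. This proves the
$L^\infty L^2$ part of Proposition \ref{half}. It also allows us to
replace $t$ by $T-t$, so we need only treat the upper sign.

\section{Construction of the unitary renormalization}

For a time dependent operator $X$, put
\[
 \cD X=\partial_tX-i[\Lambda,X].
\]
This is the commutator of $X$ with $\partial_t-i\Lambda$, so $\cD$ obeys
the Leibniz rule. We look for a unitary $U$ with $\cD U\approx iWU$. The
first step is to solve $\cD\Psi_\mu\approx iW_\mu$.

Let $b\in L^2$ be a divergence free matrix valued vector field with
Fourier support in $\mu/2\leq|\eta|\leq2\mu$, where $\mu\leq2^{-10}$.
Write
\[
 \zeta=\xi+\eta,\qquad\kappa=|\zeta|-|\xi|,
\]
and define
\begin{equation}\label{Tdef}
 \cT[b]f(x)=\frac1{(2\pi)^{2n}}\iint e^{ix\cdot\zeta}\,z(\zeta)z(\xi)\,
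 \frac{\widehat b(\eta)\cdot\xi}{|\eta|^2-\kappa^2}\,
 \widehat f(\xi)\,d\xi\,d\eta .
\end{equation}
The next lemma, proved in Section \ref{fixed_sect}, contains all of the
angular analysis that we need.

\begin{lem}[Fixed time bounds]\label{fixed}
Let $X$ be either $\cT[b]$ or $\mu^{-1}[\Lambda,\cT[b]]$. If
$2\leq r<n-1$, then
\begin{align}
 \lp{X}{L^2\to L^2}&\lesssim\mu^{\frac nr-2}\lp{b}{L^r},\label{T2}\\
 \lp{X}{L^r\to L^r}&\lesssim\mu^{\frac n2-2}\lp{b}{L^2}.\label{Tr}
\end{align}
\end{lem}

If $b$ is skew-Hermitian, then $\cT[b]$ is skew-adjoint. Indeed,
$\widehat b(\eta)^*=-\widehat b(-\eta)$, the denominator in \eqref{Tdef}
is symmetric in $\xi$ and $\zeta$, and
$\widehat b(\eta)\cdot\xi=\widehat b(\eta)\cdot\zeta$. Hence
\[
 \Psi_\mu=-\cT[\partial_tB_\mu]-i\big[\Lambda,\cT[B_\mu]\big]
\]
is skew-adjoint. By \eqref{T2} it is $C^1$ in time in operator norm.

The operator $\Psi_\mu$ is given by \eqref{Tdef} with $\widehat b$
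replaced by $-(\partial_t+i\kappa)\widehat B_\mu$. Under the integral
sign $\cD$ acts as $\partial_t-i\kappa$, and
\[
 -(\partial_t-i\kappa)(\partial_t+i\kappa)\widehat B_\mu
 =(|\eta|^2-\kappa^2)\widehat B_\mu+\widehat{\Box B_\mu}.
\]
The first term cancels the denominator. We obtain the exact identity
\begin{equation}\label{homological}
 \cD\Psi_\mu=iW_\mu+\cT[\Box B_\mu].
\end{equation}

By \eqref{exponents}, Lemma \ref{fixed} applies with $r=2$, $p_1$ and
$p$. Together with \eqref{B}, it gives the following bounds for operator
norms:
\begin{gather}
 \big\Vert\,\op{\Psi_\mu}\,\big\Vert_{L^2_t}\lesssim\mu^{-\frac12}c_\mu,
 \qquad
 \big\Vert\,\op{W_\mu}\,\big\Vert_{L^2_t}\lesssim\mu^{\frac12}c_\mu,
 \qquad
 \big\Vert\,\op{\cT[\Box B_\mu]}\,\big\Vert_{L^1_t}\lesssim c'_\mu,
 \label{integrated}\\
 \sup_t\lp{\Psi_\mu}{L^p\to L^p}\lesssim\cE,\qquad
 \sup_t\op{\cD\Psi_\mu}\lesssim\cE\mu .\label{uniform}
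\end{gather}

Fix a dyadic $\mu_*\leq2^{-10}$ with $\mu_*T\leq1$. Define
\[
 U_\mu=I\quad(\mu\leq\mu_*),\qquad
 U_\mu=e^{\Psi_\mu}U_{\mu/2}\quad(\mu_*<\mu\leq2^{-10}),\qquad
 U=U_{2^{-10}} .
\]
These are finite products of unitary operators. Because of the factors
$z$ in \eqref{Tdef}, they and their adjoints commute with $\tP_1$ and
preserve the space of functions with Fourier support in $\Omega$. They
act as the identity on the orthogonal complement of that space. In
particular, all commutators with $\Lambda$ below are bounded.

\begin{prop}[The conjugation error]\label{error}
We have $\cD U=(iW+R)U$, where
\[
 \int_0^T\op{R(t)}\,dt\lesssim\cE .
\]
\end{prop}

\begin{proof}
Put $W_{\leq\mu}=\sum_{\nu\leq\mu}W_\nu$, and define $R_\mu$ by
$\cD U_\mu=(iW_{\leq\mu}+R_\mu)U_\mu$. Then
$R_{\mu_*}=-iW_{\leq\mu_*}$ has norm $O(\cE\mu_*)$ at each time. For
$\mu>\mu_*$, the Leibniz rule gives
\[
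 iW_{\leq\mu}+R_\mu=\int_0^1e^{y\Psi_\mu}(\cD\Psi_\mu)e^{-y\Psi_\mu}\,dy
 +e^{\Psi_\mu}\big(iW_{\leq\mu/2}+R_{\mu/2}\big)e^{-\Psi_\mu}.
\]
For skew-adjoint $\Psi$ and $0\leq y\leq1$, conjugation by $e^{y\Psi}$
preserves norms, and
\[
 \op{e^{y\Psi}Xe^{-y\Psi}-X}\leq2\op{\Psi}\,\op{X}.
\]
So \eqref{homological} implies
\[
 \op{R_\mu}\leq\op{R_{\mu/2}}+\op{\cT[\Box B_\mu]}
 +2\op{\Psi_\mu}\sum_{\nu\leq\mu}\op{W_\nu}.
\]
Sum over $\mu$, integrate in time, and use \eqref{integrated}:
\[
 \int_0^T\op{R}\,dt\lesssim\cE\mu_*T+\sum_\mu c'_\mu
 +\sum_{\nu\leq\mu}\Big(\frac\nu\mu\Big)^{1/2}c_\nu c_\mu
 \lesssim\cE .\qedhere
\]
\end{proof}

The order of the factors in $U$ is what restricts the last sum to
$\nu\leq\mu$. This is why square summability of $c$ suffices.

\section{Fixed Time Estimates for the Generators}\label{fixed_sect}

\begin{proof}[Proof of Lemma \ref{fixed}]
Let $\xi^\perp$ be the component of $\xi$ orthogonal to $\eta$. Then
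$\widehat b(\eta)\cdot\xi=\widehat b(\eta)\cdot\xi^\perp$, and
\[
 |\eta|^2-\kappa^2=2\big(|\zeta||\xi|-\zeta\cdot\xi\big)
 =\frac{2|\eta|^2|\xi^\perp|^2}{|\zeta||\xi|+\zeta\cdot\xi},\qquad
 \frac\kappa\mu=\frac\eta\mu\cdot\frac{\zeta+\xi}{|\zeta|+|\xi|}.
\]
So in both cases
\[
 \mu^2Xf(x)=\iint e^{ix\cdot(\xi+\eta)}\,m(\eta/\mu,\xi)\,
 \frac{\widehat b(\eta)\cdot\xi^\perp}{|\xi^\perp|^2}\,
 \widehat f(\xi)\,d\xi\,d\eta .
\]
Here $m$ is supported where $\frac18\leq|\eta|/\mu\leq8$ and
$\xi,\xi+\eta\in\Omega$, and its derivatives are bounded uniformly in
$\mu$. The integral converges absolutely for $f\in L^2$, because
$|\xi^\perp|^{-1}$ is square integrable on this set.

Insert the partition $1=\sum_{\theta\leq4}\chi(\xi^\perp/\theta)$, and
write $\mu^2X=\sum_\theta X_\theta$ accordingly. We claim that, for
$2\leq r<n-1$,
\begin{align}
 \lp{X_\theta}{L^2\to L^2}&\lesssim
   \theta^{\frac{n-1}r-1}\mu^{\frac nr}\lp{b}{L^r},\label{X2}\\
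 \lp{X_\theta}{L^\infty\to L^\infty}&\lesssim
   \theta^{-1}\mu^{\frac n2}\lp{b}{L^2}.\label{Xinfty}
\end{align}
Interpolating \eqref{Xinfty} with the case $r=2$ of \eqref{X2} gives
\[
 \lp{X_\theta}{L^r\to L^r}\lesssim
 \theta^{\frac{n-1}r-1}\mu^{\frac n2}\lp{b}{L^2}.
\]
Since $r<n-1$, this bound and \eqref{X2} can be summed over $\theta$. So
the claim implies the lemma.

To prove the claim, let $\omega$ run over a maximal $\theta/10$-separated
subset of the unit sphere. Take a smooth partition of unity
$\chi_\omega(\xi/|\xi|)$ adapted to caps of radius $\sim\theta$ about
these points. It splits $X_\theta$ into pieces $X_{\theta,\omega}$, with
bilinear symbols
\begin{equation}\label{symbol}
 \theta^{-1}\cdot m(\eta/\mu,\xi)\,\chi_\omega(\xi/|\xi|)\,
 \chi(\xi^\perp/\theta)\,\frac{\xi^\perp/\theta}{|\xi^\perp/\theta|^2}.
\end{equation}
Let $L_\omega$ be the linear map which fixes $\omega$ and multiplies its
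orthogonal complement by $\theta$. Let $\mathcal C_\omega$ be the image
under $L_\omega$ of a ball of large fixed radius about the origin. On the
support of \eqref{symbol}, the lines spanned by $\xi$, $\eta$ and
$\omega$ make angles $O(\theta)$ with each other. Hence $\xi$, $\eta/\mu$
and $\xi+\eta$ all lie in $\mathcal C_\omega$. Note that a point of
length at least $\frac14$ lies in only $O(1)$ of the sets
$2\mathcal C_\omega$.

Substitute $\xi=L_\omega\xi'$ and $\eta=\mu L_\omega\eta'$. The
components of $\xi\wedge\eta$ become $\mu\theta$ times polynomials in
$(\xi',\eta')$ with bounded coefficients. Since
\[
 \xi^\perp_i=|\eta|^{-2}\sum_j\eta_j(\xi_i\eta_j-\xi_j\eta_i),
\]
the function $\xi^\perp/\theta$ has uniformly bounded derivatives in
$(\xi',\eta')$ on the support of \eqref{symbol}. So do $m$ and
$\chi_\omega$. Thus, in the new variables, \eqref{symbol} is
$\theta^{-1}$ times a bump function with uniform bounds. The $L^1$ norm
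of an inverse Fourier transform is unchanged by linear substitutions.
Therefore
\[
 X_{\theta,\omega}f(x)=\iint K(y,y')\cdot b(x-y)\,f(x-y')\,dy\,dy',
 \qquad\lp{K}{L^1}\lesssim\theta^{-1}.
\]

In this formula we may replace $b$ by $b_\omega$, its image under a
smooth Fourier cutoff which equals $1$ on $\mu\mathcal C_\omega$ and is
supported in $2\mu\mathcal C_\omega$. So for $q=2$ and $q=\infty$,
\begin{equation}\label{piece}
 \lp{X_{\theta,\omega}f}{L^q}\lesssim
 \theta^{-1}\lp{b_\omega}{L^\infty}\lp{f}{L^q}.
\end{equation}
Bernstein's inequality and the bounded overlap give, respectively,
\begin{equation}\label{bomega}
 \sup_\omega\lp{b_\omega}{L^\infty}\lesssim
 (\mu^n\theta^{n-1})^{\frac1r}\lp{b}{L^r},\qquad
 \sum_\omega\lp{b_\omega}{L^\infty}\lesssim\lp{\widehat b}{L^1}
 \lesssim\mu^{\frac n2}\lp{b}{L^2}.
\end{equation}
The input and output frequencies of $X_{\theta,\omega}$ both lie in
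$\mathcal C_\omega\cap\Omega$, and these sets have bounded overlap. Hence
$\op{X_\theta}\lesssim\sup_\omega\op{X_{\theta,\omega}}$. Now
\eqref{piece} and the first bound in \eqref{bomega} give \eqref{X2}. The
triangle inequality and the second bound give \eqref{Xinfty}.
\end{proof}

\section{The Dispersive Estimate; Completion of the proof}

\begin{prop}[Decay with a small loss]\label{disp}
For $s,t\in[0,T]$,
\[
 \lp{U(t)\tP_1e^{i(t-s)\Lambda}\tP_1U(s)^*}{L^{p'}\to L^p}
 \lesssim\langle t-s\rangle^{-\frac{25}{24}+C\cE},
\]
where $C$ does not depend on $\cE$.
\end{prop}

\begin{proof}
Put $\tau=t-s$, and choose a dyadic $\sigma\leq2^{-10}$ with
$\sigma\sim\langle\tau\rangle^{-3}$. Write $U=VU_\sigma$, where $V$ is
the product of the factors $e^{\Psi_\mu}$ with $\mu>\sigma$. There are
$O(\log\langle\tau\rangle)$ such factors. By \eqref{uniform} and the
exponential series, each has norm at most $e^{O(\cE)}$ on $L^p$. Using
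duality for the adjoint, we get
\begin{equation}\label{outer}
 \lp{V(t)}{L^p\to L^p}\,\lp{V(s)^*}{L^{p'}\to L^{p'}}
 \leq\langle\tau\rangle^{C\cE}.
\end{equation}

For the remaining factors, unitarity and \eqref{uniform} give
\[
 \op{\cD U_\sigma}\leq\sum_{\mu\leq\sigma}\op{\cD\Psi_\mu}\lesssim\sigma .
\]
We also have
\[
 U_\sigma(t)e^{i\tau\Lambda}-e^{i\tau\Lambda}U_\sigma(s)
 =\int_s^te^{i(t-t')\Lambda}(\cD U_\sigma)(t')\,e^{i(t'-s)\Lambda}\,dt' .
\]
Multiplying on the right by $U_\sigma(s)^*$, we find that
\[
 \op{U_\sigma(t)e^{i\tau\Lambda}U_\sigma(s)^*-e^{i\tau\Lambda}}
 \lesssim\sigma|\tau|\lesssim\langle\tau\rangle^{-2}.
\]
The multiplier $\tP_1$ maps $L^{p'}$ to $L^2$ and $L^2$ to $L^p$. So
\eqref{free} gives
\[
 \lp{\tP_1U_\sigma(t)e^{i\tau\Lambda}U_\sigma(s)^*\tP_1}{L^{p'}\to L^p}
 \lesssim\langle\tau\rangle^{-25/24}.
\]
Since $\tP_1$ commutes with $U_\sigma$, this and \eqref{outer} prove the
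proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
Take $\cE$ so small that $C\cE\leq\frac1{48}$. Then the bound of
Proposition \ref{disp} is integrable in $t-s$. Young's inequality in time
and the $TT^*$ argument give
\begin{equation}\label{hom}
 \lp{U(t)e^{it\Lambda}\tP_1f}{L^2L^p}\lesssim\lp{f}{L^2}.
\end{equation}

Let $h=\partial_tv-i(\Lambda+W)v$ and $w=U^*v$. By Proposition
\ref{error},
\[
 (\partial_t-i\Lambda)w=U^*(h-Rv).
\]
Since $w=\tP_1w$, Duhamel's formula gives
\[
 v(t)=U(t)e^{it\Lambda}\tP_1\Big(w(0)
 +\int_0^te^{-is\Lambda}U(s)^*(h-Rv)(s)\,ds\Big).
\]
By \eqref{hom}, Minkowski's inequality and Proposition \ref{error},
\[
 \lp{v}{L^2L^p}\lesssim\lp{v(0)}{L^2}+\lp{h}{L^1L^2}
 +\cE\lp{v}{L^\infty L^2}.
\]
We have already seen that
$\lp{v}{L^\infty L^2}\leq\lp{v(0)}{L^2}+\lp{h}{L^1L^2}$.
\end{proof}

This proves Theorem \ref{str}, and with it Theorems \ref{apriori},
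\ref{coulomb_thm} and \ref{main}.

\begin{rem}
The linear argument needs an exponent $p$ with
\[
 \frac{2(n-1)}{n-3}<p<n-1 .
\]
The lower bound makes the free decay integrable with room for a small
loss. The upper bound makes the sum over angles converge. Such a $p$
exists exactly when $n>5$, so the method as it stands does not reach
$n=4$ or $n=5$.
\end{rem}

\end{document}
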